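\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\dd}{\;{\rm d}}
\newcommand{\de}{{\rm d}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\title{Keplerian shear by weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of D.~Thomine gives a criterion for a flow of translations on a bundle of tori to be mixing conditionally on its invariant $\sigma$-algebra. We prove it, under the original $\Ccal^1$ hypotheses, by taking weak limits and integrating by parts once. The proof needs no normal form of submersions, no Riemann--Lebesgue lemma and no prior description of the invariant $\sigma$-algebra. The same computation gives Thomine's criterion for suspension flows.
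\end{abstract}

Particles which turn around a circle at different constant speeds end up spread all along it, although each of them moves periodically. The same happens in an integrable system whose frequencies vary from one invariant torus to the next. This effect was studied by H.~Poincar\'e~\cite{Poincare}, and is called phase mixing in kinetic theory. D.~Thomine~\cite{Thomine} formulated it for general measure-preserving systems.

\begin{definition}[Keplerian shear]\quad

Let $(g_t)$ be a flow or a semi-flow preserving a probability measure $\mu$ on $\Omega$, and let $\Ical$ be the $\sigma$-algebra of sets which are invariant up to null sets. The system has \emph{Keplerian shear} if, for every $f \in \Lbb^2(\Omega,\mu)$, the functions $f \circ g_t$ converge weakly in $\Lbb^2(\Omega,\mu)$ to $\Ebb_\mu(f|\Ical)$ as $t \to +\infty$.
\end{definition}

The main theorem of~\cite{Thomine} deals with flows which are locally of the form $g_t(x,y) = (x,y+tv(x))$, with $x \in \R^n$, $y \in \Tbb^d$ and $v$ of class $\Ccal^1$. It gives Keplerian shear, for absolutely continuous measures which are uniform on the tori, as soon as the critical set of $\langle \xi, v\rangle$ is Lebesgue-negligible for each $\xi \in \Z^d \setminus \{0\}$. The full statement is Theorem~\ref{thm:Main} below.

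\smallskip

Our goal is to give a short proof of this theorem. The flow multiplies the Fourier coefficient of index $\xi$ by $e^{it\phi}$, where $\phi = 2\pi\langle \xi, v\rangle$, and
\begin{equation}
\label{eq:Key}
e^{it\phi}\, \nabla \phi = \frac{1}{it}\, \nabla \big(e^{it\phi}\big).
\end{equation}
The right-hand side tends to $0$ in the sense of distributions. Hence any weak limit $w$ of $e^{it\phi}$ satisfies $w \nabla\phi = 0$, and so $w = 0$. We divide by $\nabla \phi$ only after passing to the limit. For this reason, we never have to straighten $\phi$, to differentiate it twice, or to stay away from its critical points.

\smallskip

The proof in~\cite{Thomine} straightens each function $\langle \xi, v\rangle$ in charts which depend on $\xi$, and then applies the Riemann--Lebesgue lemma. A.~Boos and B.~Saussol~\cite{BoosSaussol} later characterized Keplerian shear by the decay of the Fourier transforms of the laws of the functions $\langle \xi, v\rangle$. This gives a second proof, once these laws are shown to be absolutely continuous. For related results on Hamiltonian systems, see~\cite{KozlovTreshchev, Mitchell, RiosecoSarbach}.

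\smallskip

Identities such as~\eqref{eq:Key} are a known source of mixing. The closest precedent we know in ergodic theory is the commutator criterion of S.~Richard and R.~Tiedra de Aldecoa~\cite[Proposition~2.1]{RichardTiedra}: Equation~\eqref{eq:Key} computes the commutator of $\nabla$ with the multiplication by $e^{it\phi}$. The commuting vector field of S.~Chaturvedi and J.~Luk~\cite{ChaturvediLuk} expresses the same relation. Arguments combining the chain rule with weak limits are also used for Dirichlet forms; see N.~Bouleau and F.~Hirsch~\cite{BouleauHirsch}, and especially D.~Malicet and G.~Poly~\cite{MalicetPoly}, who obtain Fourier decay for the laws of non-degenerate functionals. We therefore claim neither this device nor the statement of Lemma~\ref{lem:Phase} as new. Our contribution is the resulting proof of Thomine's theorem, which invokes none of these works.

\medskip
\textbf{\textsc{Outline of the article}}
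\smallskip

Section~\ref{sec:Lemmas} contains two short lemmas. In Section~\ref{sec:Bundles} we deduce the main theorem, and compare the argument with the earlier ones. Section~\ref{sec:Suspensions}, which is not needed for the main theorem, applies the same computation to suspension flows.

\medskip
\textbf{\textsc{A note on conventions and prerequisites}}
\smallskip

Manifolds are second countable, $\Tbb^d = \R^d/\Z^d$, and the statements of~\cite{Thomine} are numbered as in the arXiv version. Beyond basic integration theory, the proof of the main theorem uses three textbook facts:
\begin{itemize}
\item a bounded sequence in $\Lbb^2$ has a weakly convergent subsequence, and a bounded sequence in $\Lbb^\infty(U)$, for $U \subset \R^n$ open, has a weak-$*$ convergent subsequence;
\item a locally integrable function on $U$ whose integral against every $a \in \Ccal^1_c(U)$ is zero vanishes almost everywhere;
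\item an integrable function on $\Tbb^d$ is determined by its Fourier coefficients.
\end{itemize}

\section{Two lemmas on weak limits}
\label{sec:Lemmas}

The first lemma spares us the computation of $\Ical$.

\begin{lemma}\quad
\label{lem:Limit}

Let $(g_t)$ preserve a probability measure $\mu$ on $\Omega$, and let $f \in \Lbb^2(\Omega,\mu)$. Assume that every weak limit $F$ of a sequence $(f \circ g_{t_k})$, with $t_k \to +\infty$, is invariant. Then $f \circ g_t$ converges weakly to $\Ebb_\mu(f|\Ical)$.
\end{lemma}

\begin{proof}
For $A \in \Ical$ we have $\int_A f \circ g_t \dd\mu = \int_A f \dd\mu$ for all $t$, so $\int_A F \dd\mu = \int_A f \dd\mu$. As $F$ is $\Ical$-measurable, $F = \Ebb_\mu(f|\Ical)$. The family $(f\circ g_t)$ is bounded in $\Lbb^2$ and has only one weak limit point as $t \to +\infty$, so it converges to this point.
\end{proof}

The second lemma is the only place where regularity is used.

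\begin{lemma}\quad
\label{lem:Phase}

Let $U \subset \R^n$ be open, and let $\phi \in \Ccal^1(U,\R)$ satisfy $\nabla\phi \neq 0$ almost everywhere. Then, for all $b \in \Lbb^1(U)$,
\begin{equation*}
\lim_{t \to +\infty} \int_U b\, e^{it\phi} \dd x = 0.
\end{equation*}
\end{lemma}

\begin{proof}
By compactness, it is enough to show that any weak-$*$ limit $w \in \Lbb^\infty(U)$ of a sequence $(e^{it_k\phi})$, with $t_k \to +\infty$, is zero. For $a \in \Ccal^1_c(U)$, the function $a \nabla\phi$ is integrable, so Equation~\eqref{eq:Key} and an integration by parts give
\begin{equation*}
\int_U a\, w\, \nabla\phi \dd x
= \lim_{k \to +\infty} \int_U a\, e^{it_k\phi}\, \nabla\phi \dd x
= \lim_{k \to +\infty} \frac{i}{t_k} \int_U e^{it_k\phi}\, \nabla a \dd x
= 0.
\end{equation*}
Hence $w \nabla\phi = 0$ almost everywhere, and thus $w = 0$ almost everywhere.
\end{proof}

\section{Flows on bundles of tori}
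\label{sec:Bundles}

\subsection{Setting and proof of the main theorem}

We recall the setting of~\cite{Thomine}.

\begin{definition}\quad

Let $M$ be a $\Ccal^1$ manifold of dimension $n \geq 1$, and let $d \geq 1$. An \emph{affine tori bundle} is a $\Ccal^1$ fibre bundle $\pi : \Omega \to M$ with charts $\pi^{-1}(U) \simeq U \times \Tbb^d$, whose transition maps are of the form $(x,y) \mapsto (x,\alpha(x)+Ay)$, with $\alpha$ of class $\Ccal^1$ and $A \in \GL_d(\Z)$.

\smallskip

A flow $(g_t)$ on $\Omega$ is \emph{compatible} if in each chart it reads $g_t(x,y) = (x,y+tv(x))$, for some $v \in \Ccal^1(U,\R^d)$. A measure $\mu$ on $\Omega$ is \emph{compatible} if in each chart it reads $(\pi_*\mu)_{|U} \otimes \Leb_{\Tbb^d}$.
\end{definition}

A change of charts replaces $v$ by $Av$, so the subset of $M$ which appears in the next statement is well defined.

\begin{theorem}[{\cite[Theorem~2.3]{Thomine}}]\quad
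\label{thm:Main}

On an affine tori bundle $\pi : \Omega \to M$, consider a compatible flow $(g_t)_{t\in\R}$ and an absolutely continuous compatible probability measure $\mu$. Assume that
\begin{equation*}
\Leb \Big( \bigcup_{\xi \in \Z^d \setminus \{0\}} \{ \de\langle \xi, v\rangle = 0\} \Big) = 0.
\end{equation*}
Then $(\Omega,\mu,(g_t))$ has Keplerian shear.
\end{theorem}

\begin{proof}
Let $f \in \Lbb^2(\Omega,\mu)$, and let $F$ be the weak limit of a sequence $(f \circ g_{t_k})$, with $t_k \to +\infty$. By Lemma~\ref{lem:Limit}, it is enough to show that $F$ is constant on almost every fibre. Countably many charts cover $\Omega$, so we may check this in one chart $U \times \Tbb^d$, with $U$ identified with an open subset of $\R^n$. There $\de\mu = \rho(x) \dd x \dd y$, with $\rho \in \Lbb^1(U)$.

\smallskip

Fix $\xi \in \Z^d \setminus \{0\}$ and put $\phi := 2\pi\langle \xi, v\rangle$. For $h \in \Lbb^2(\Omega,\mu)$, write
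\begin{equation*}
h_\xi(x) := \int_{\Tbb^d} h(x,y)\, e^{-2\pi i \langle \xi, y\rangle} \dd y,
\end{equation*}
so that $h_\xi\, \rho \in \Lbb^1(U)$ and $(h \circ g_t)_\xi = e^{it\phi} h_\xi$. Let $B \subset U$ be a Borel set. Testing the weak convergence against the bounded function $\mathbf{1}_B(x) e^{-2\pi i\langle \xi, y\rangle}$, and then using Lemma~\ref{lem:Phase}, we get
\begin{equation*}
\int_B F_\xi\, \rho \dd x
= \lim_{k \to +\infty} \int_B e^{it_k\phi} f_\xi\, \rho \dd x
= 0.
\end{equation*}
Hence $F_\xi = 0$ almost everywhere for $\rho \dd x$. Since $\Z^d$ is countable, for $\rho \dd x$-almost every $x$ all the Fourier coefficients of $F(x,\cdot)$ of non-zero index vanish, and $F(x,\cdot)$ is almost everywhere constant.
\end{proof}

\begin{remark}[The invariant $\sigma$-algebra]\quad

If $f$ is invariant, then $F = f$, so $f$ is constant on almost every fibre. Thus $\Ical$ is, up to null sets, the pullback by $\pi$ of the Borel $\sigma$-algebra of $M$, and $\Ebb_\mu(\cdot|\Ical)$ is the average over the fibres.
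\end{remark}

\begin{remark}[Sobolev velocities]\quad

Equation~\eqref{eq:Key} holds for all real $\phi \in W^{1,1}_{\rm loc}(U)$, by the chain rule in Sobolev spaces. The proof therefore applies unchanged when $v$ is only in $W^{1,1}_{\rm loc}$, a class in which the normal form of submersions is not available.
\end{remark}

\subsection{Comparison with earlier proofs}

Like the earlier proofs, ours uses Fourier coefficients along the fibres, in terms of which the hypothesis is stated. The differences lie in the remaining steps.

\smallskip

The proof in~\cite{Thomine} first identifies $\Ical$, using the equidistribution of irrational linear flows. For each $\xi$, it cuts the base, up to a null set, into countably many open sets on which $\langle \xi, v\rangle$ is a coordinate. It then builds a total family of product observables adapted to these coordinates and sorts their correlations into cases. The last case is settled by the Riemann--Lebesgue lemma on lines and dominated convergence, and a density lemma extends the result to $\Lbb^2$. None of these steps occurs above: the observable is arbitrary from the start, one chart serves for all frequencies, and the description of $\Ical$ is a consequence.

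\smallskip

The argument in~\cite{BoosSaussol} (see in particular the proof of Theorem~3.1 there, in discrete time) localizes with a partition of unity and expands the correlations in a series. It conditions each term on $\langle \xi, v\rangle$, uses the fact that Fourier decay survives the multiplication of a measure by a density, and sums by dominated convergence. The resulting criterion is more general than Theorem~\ref{thm:Main}, as it covers singular measures. To deduce Theorem~\ref{thm:Main} from it, however, one still has to prove that the law of $\langle \xi, v\rangle$ is absolutely continuous, for instance with the normal form or the coarea formula, and to apply the Riemann--Lebesgue lemma. Here Lemma~\ref{lem:Limit} removes the gluing and the summation, and Lemma~\ref{lem:Phase} replaces the other steps. The Riemann--Lebesgue lemma is its special case $\phi(x) = x$.

\smallskip

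Finally, the usual non-stationary phase argument (see for instance~\cite{LiuLi}, which builds on~\cite{Mitchell}) also integrates by parts, but it differentiates the vector field $b\, \nabla\phi / |\nabla\phi|^2$. This requires a second derivative of $v$, which Theorem~\ref{thm:Main} does not grant, as well as a smoothing of $b$ and a cut-off near the critical set. In exchange, that method gives rates for smooth data, which our compactness argument does not.

\section{Suspension flows}
\label{sec:Suspensions}

A second criterion~\cite[Theorem~3.1]{Thomine} deals with suspension flows run at a speed which depends on a parameter. It is proved there by a separate argument, with weighted Birkhoff sums. It also follows from the computation of Lemma~\ref{lem:Phase}, in which $s \mapsto e^{is}$ may be replaced by any bounded continuous function with a sublinear primitive. When the speed is itself a coordinate, statements of this kind go back to V.~Kozlov and D.~Treshchev~\cite{KozlovTreshchev}.

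\begin{theorem}\quad
\label{thm:Suspension}

Let $(S_u)_{u \geq 0}$ be a measurable semi-flow preserving a probability measure $m$ on $Y$, and acting strongly continuously on $\Lbb^2(Y,m)$. Let $\nu$ be an absolutely continuous probability measure on a $\Ccal^1$ manifold $M$, and let $v \in \Ccal^1(M,\R_+^*)$ satisfy $\Leb(\de v = 0) = 0$. Then $g_t(x,y) := (x,S_{tv(x)}y)$ has Keplerian shear for $\nu \otimes m$.

\smallskip

If $(S_u)$ is a flow, the same holds for $v \in \Ccal^1(M,\R)$ with $\Leb(\de v = 0) = 0$.
\end{theorem}

\begin{proof}
Let $P$ be the orthogonal projection of $\Lbb^2(Y,m)$ onto the $(S_u)$-invariant functions. Given $q_1, q_2 \in \Lbb^2(Y,m)$, put
\begin{equation*}
c(u) := \int_Y (q_1 \circ S_u - Pq_1)\, q_2 \dd m,
\qquad
C(s) := \int_0^s c(u) \dd u.
\end{equation*}
The function $c$ is bounded and continuous, and $C(s) = o(|s|)$ at infinity by von Neumann's ergodic theorem. Thus $C(tv)/t$ tends to $0$ pointwise, and is bounded by $\|c\|_\infty |v|$. In a chart $U$ of $M$, for all $a \in \Ccal^1_c(U)$, dominated convergence gives
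\begin{equation*}
\int_U a\, c(tv)\, \nabla v \dd x
= - \int_U \frac{C(tv)}{t}\, \nabla a \dd x
\xrightarrow[t \to +\infty]{} 0.
\end{equation*}
Any weak-$*$ limit point $w$ of $c(tv)$ therefore satisfies $w \nabla v = 0$, so $c(tv) \to 0$ weak-$*$ in $\Lbb^\infty(U)$. Hence, for $p_1, p_2 \in \Lbb^2(M,\nu)$ with $p_1$ vanishing outside $U$,
\begin{equation*}
\int_{M \times Y} \big[ (p_1 \otimes q_1) \circ g_t - p_1 \otimes Pq_1 \big]\, (p_2 \otimes q_2) \dd (\nu \otimes m)
= \int_U p_1 p_2\, c(tv) \dd\nu
\xrightarrow[t \to +\infty]{} 0.
\end{equation*}
As $U$ varies, both families of products span dense subspaces of $\Lbb^2(\nu \otimes m)$, and the operators $f \mapsto f \circ g_t$ and $\id \otimes P$ have norm at most $1$. So $f \circ g_t$ converges weakly to $(\id \otimes P)f$ for all $f \in \Lbb^2(\nu \otimes m)$. This limit is invariant when $f$ is a product, by Fubini's theorem, and hence for all $f$. Lemma~\ref{lem:Limit} identifies it with $\Ebb_{\nu \otimes m}(f|\Ical)$.
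\end{proof}

To recover~\cite[Theorem~3.1]{Thomine}, take for $(S_u)$ the suspension with roof $1$ of a probability-preserving map on a space $Z$, so that $Y = Z \times [0,1)$. Only strong continuity needs to be checked. If $q(z,s) = \alpha(z)\beta(s)$, with $\alpha \in \Lbb^2(Z)$ and $\beta \in \Ccal_c((0,1))$ extended by zero, then $q \circ S_u(z,s) = \alpha(z)\beta(s+u)$ for small $u$, and this tends to $q$ in $\Lbb^2$ as $u \to 0$. Such functions span a dense subspace and $(S_u)$ acts by a semigroup of isometries, so the action is strongly continuous.

\end{document}
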